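\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[a4paper,text={140mm,240mm},centering]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Lam}{\Lambda}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\ol}{\overline}

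\begin{document}

\title{Blow-ups and the McKay principle for quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kerz and Saito which compares the dual complex of a resolution of a quotient $X/G$ with the dual complex of an equivariant modification of $X$. The proof shows that their comparison map is always a homotopy equivalence. It consists of a computation for one blow-up and a formal argument, and it needs no weak factorization, Berkovich spaces, minimal model program or arithmetic. By a separate argument we deduce their McKay principle for weight homology, in every characteristic, from the definition of weight homology.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A resolution of a quotient singularity is usually much harder to describe than the group action which produces the singularity. The McKay principle predicts that invariants of the resolution can nevertheless be read off from the action. Kerz and Saito \cite{KS} confirmed this for the dual complex by an arithmetic method. The purpose of this paper is to give an elementary geometric proof.

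The dual complex $\Gamma(E)$ of a simple normal crossing divisor $E$ has one $a$-simplex for each connected component of an intersection of $a+1$ distinct irreducible components of $E$. For a first example take a finite group $e\ne G\subset \mathrm{SL}_2(\bC)$. The blow-up of the origin in $\bC^2$ has one exceptional curve, so its dual complex is a point. The minimal resolution of $\bC^2/G$ has a Dynkin tree as its dual complex. The two complexes are different, but they have the same homotopy type.

\medbreak
The general setting is as follows. A finite group $G$ acts on a smooth quasi-projective scheme $X$ over a perfect field $k$, with quotient map $\pi:X\to X/G$. We fix a reduced closed subscheme $S\subset X/G$ containing the singular locus, put $T=\pi^{-1}(S)_{red}$, and consider:
\begin{itemize}
\item a smooth scheme $\tY$ with a proper birational morphism $g:\tY\to X/G$, an isomorphism outside $S$, for which $E_S=g^{-1}(S)_{red}$ is a simple normal crossing divisor;
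\item a smooth quasi-projective $G$-scheme $\tX$ with an equivariant proper birational morphism $f:\tX\to X$, an isomorphism outside $T$, for which $E_T=f^{-1}(T)_{red}$ is a $G$-strict simple normal crossing divisor.
\end{itemize}
Here $G$-strict means that the divisor is $G$-stable and that distinct irreducible components in the same orbit are disjoint.
\[
\begin{CD}
E_T @>>> \tX @>{f}>> X @<<< T\\
@. @. @VV{\pi}V @VVV\\
E_S @>>> \tY @>{g}>> X/G @<<< S
\end{CD}
\]

\begin{theo}[Theorem \ref{thm.main}]\label{thm.A}
Suppose that $\ch(k)=0$, or more generally that canonical resolution of singularities in the sense of \cite{BM} holds over $k$. Then there is a homotopy equivalence
\[
\phi:\Gamma(E_T)/G\longrightarrow\Gamma(E_S),
\]
canonical up to homotopy. In particular $\phi$ induces isomorphisms on all homology groups and on fundamental groups.
\end{theo}

The last assertion, for $S$ projective, is the main theorem \cite[Theorem 0.1]{KS}. There $\phi$ is shown to be a homotopy equivalence when $\Gamma(E_T)/G$ is simply connected.

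\begin{coro}[Corollary \ref{cor.smooth}]
If $T$ is smooth, for instance if $S$ is finite, then every connected component of $\Gamma(E_S)$ is contractible.
\end{coro}

We recall the other approaches to statements of this kind.
\begin{itemize}
\item In \cite{KS} the map $\phi$ is constructed by equivariant weak factorization \cite{AKMW}. Fundamental groups are treated by completely split coverings. Homology is treated by weight homology and Kato's cohomological Hasse principle, which depends on the Weil conjectures.
\item Thuillier observed that the results of \cite{KS} also follow from his theory \cite{Th}; see the end of the introduction of \cite{KS}. That theory realizes dual complexes as deformation retracts of spaces of valuations. It has the merit of not requiring resolution of singularities.
\item Over $\bC$, the minimal model program gives contractibility for log terminal singularities (de Fernex--Koll\'ar--Xu \cite{FKX}) and a comparison of dual complexes over closed subsets of varieties of klt type (Burke \cite{Bu}).
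\item For $G=e$ the theorem says that the homotopy type of the dual complex does not depend on the resolution. Such results go back to Danilov \cite{Da}, who treated compactifications long before weak factorization was available, and to Stepanov \cite{St}. See also \cite{Th}, \cite{Pa}, and \cite{Ha} for stacks.
\end{itemize}

\medbreak
The idea of our proof is to blow up alternately above $X$ and above $X/G$. Elimination of indeterminacies gives morphisms
\[
\tX_2/G\longrightarrow\tY_1\longrightarrow\tX_1/G\longrightarrow\tY,
\]
where $\tX_2\to\tX_1\to\tX$ and $\tY_1\to\tY$ are sequences of blow-ups with smooth centers. Such a blow-up does not change the homotopy type of the dual complex or of its quotient. So we obtain three consecutive maps of complexes in which both composites of two adjacent maps are homotopy equivalences. This forces all three maps to be homotopy equivalences. The singularities of the quotients never have to be examined.

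Alternating eliminations of indeterminacies is a classical device of Hironaka (see \cite[\S1.3]{AKMW}), and the statement on a single blow-up is Stepanov's lemma \cite{St} when the group is trivial. Our point is that the alternation still works when the two sides carry different groups.

\medbreak
Kerz and Saito obtain the homological part of their theorem from a McKay principle for weight homology \cite[Theorem 1.7]{KS}. We do not need it for Theorem \ref{thm.A}. It is, however, their other principal result, and in positive characteristic it does not require resolution, so we prove it as well. Let $k$ be any field, of exponential characteristic $p$. Let $\Lam=\bZ[1/p]$, or let $\Lam=\bZ$ and assume the equivariant resolution hypothesis $\mathbf{(RS)}_{eq}$ of \cite[\S1]{KS}.

\begin{theo}[Theorem \ref{thm.weight}]\label{thm.B}
For every quasi-projective $G$-scheme $X$ over $k$, every $\Lam$-module $M$ and every $a$, the map
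\[
\pi_*:H^W_a(X,G;M)\longrightarrow H^W_a(X/G;M)
\]
is an isomorphism.
\end{theo}

Here we take from \cite{KS} only the construction of the groups which occur in the statement. In place of Kato homology we use the cohomology of $X/G$ for a topology defined by envelopes. The vanishing which \cite{KS} draws from the Hasse principle then comes from the fact that a cohomology class of positive degree is locally zero.

\medbreak
The proof of Theorem \ref{thm.A} occupies \S\ref{sec.strata} and \S\ref{sec.main}, and uses no result of \cite{KS}. The remaining sections are independent of these two. In \S\ref{sec.env} we recall weight homology and choose convenient envelopes, in \S\ref{sec.descent} we prove descent for their quotients, and in \S\ref{sec.weight} we deduce Theorem \ref{thm.B}.

\section{Dual complexes and posets of strata}\label{sec.strata}

In this section and the next, schemes are separated and of finite type over the perfect field $k$.

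\begin{defn}
Let $H$ be a finite group. An \emph{$H$-pair} $(W,E)$ is a smooth $H$-scheme $W$, quasi-projective unless $H=e$, with an $H$-strict simple normal crossing divisor $E$. A non-empty $H$-stable closed subset of $W$ is \emph{primitive} if $H$ permutes its irreducible components transitively.
\end{defn}

We identify primitive subsets of $W$ with irreducible closed subsets of $W/H$. Let $E_1,\dots,E_N$ be the unions of the $H$-orbits of irreducible components of $E$. By strictness they are smooth, and so are the intersections $E_I=\bigcap_{i\in I}E_i$ for $I\neq\varnothing$. A \emph{stratum} is a primitive open and closed subset of some $E_I$, that is, the $H$-orbit of a connected component. Let $P(E)$ be the set of strata, ordered by inclusion. The smoothness of the $E_I$ gives the following facts.
\begin{itemize}
\item[$(a)$] A primitive set $A\subset E$ lies in a smallest stratum $\langle A\rangle$. It is the stratum of $E_I$ containing $A$, where $I=\{i\mid A\subset E_i\}$.
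\item[$(b)$] If the intersection of two strata is primitive, it is a stratum.
\item[$(c)$] A primitive set which coincides with some $E_I$ near one of its points is a stratum.
\end{itemize}

We write $|P|$ for the order complex of a poset $P$.

\begin{lem}\label{lem.bary}
$|P(E)|$ is the barycentric subdivision of $\Gamma(E)/H$.
\end{lem}

\begin{proof}
The vertices of a simplex of $\Gamma(E)$ belong to distinct $E_i$. If we order them by $i$, then $H$ acts by automorphisms of the $\Delta$-complex $\Gamma(E)$. The quotient is a $\Delta$-complex with one simplex for each stratum, and each simplex has distinct vertices. It is therefore a regular $CW$-complex, whose face poset is opposite to $P(E)$.
\end{proof}

We use two standard facts on order-preserving maps $\alpha,\beta:P'\to P$ of finite posets \cite[1.3 and Proposition 1.6]{Qu}.
\begin{itemize}
\item[(Q1)] If $\alpha(x)\le\beta(x)$ for all $x$, then $|\alpha|$ and $|\beta|$ are homotopic.
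\item[(Q2)] If $|\{x\mid\alpha(x)\le z\}|$ is contractible for each $z\in P$, then $|\alpha|$ is a homotopy equivalence.
\end{itemize}

Let $(W',E')$ be an $H'$-pair for a second group $H'$, and let $u:W'/H'\to W/H$ be a morphism which sends the image of $E'$ into the image of $E$. It defines an order-preserving map
\[
u_*:P(E')\to P(E),\qquad Z\mapsto\langle\,\ol{u(Z)}\,\rangle,
\]
and hence a map $u_*:\Gamma(E')/H'\to\Gamma(E)/H$. For a composite we have $(uv)_*Z\subset u_*v_*Z$, so (Q1) gives a homotopy
\begin{equation}\label{eq.funct}
(uv)_*\simeq u_*v_*.
\end{equation}

\begin{rem}\label{rem.same}
In \cite[\S10]{KS} maps of dual complexes are defined by sending each component to a component containing its image and extending affinely. Like $u_*$, such a map sends the closed simplex of $Z$ into the closed simplex of $u_*Z$. The two maps are thus linearly homotopic.
\end{rem}

\begin{defn}
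An \emph{admissible blow-up} of an $H$-pair $(W,E)$ is the blow-up $b:W'\to W$ of a smooth $H$-stable closed subscheme $C\subset E$ having normal crossings with $E$. The last condition means that at each point of $C$ there is a regular system of parameters such that $C$ is defined by some of them, and each component of $E$ through the point by one of them.
\end{defn}

The divisor $E'=b^{-1}(E)_{red}$ has simple normal crossings. It is the union of $b^{-1}(C)$ and the strict transforms of the $E_i$, which are smooth and $H$-stable. Hence $(W',E')$ is again an $H$-pair.

\begin{prop}\label{prop.blowup}
For an admissible blow-up, $b_*:\Gamma(E')/H\to\Gamma(E)/H$ is a homotopy equivalence.
\end{prop}

\begin{proof}
We may discard the components of $C$ of codimension one in $W$. Fix $Z\in P(E)$. By (Q2) it suffices to show that
\[
Q=\{A\in P(E')\mid A\subset b^{-1}(Z)\}
\]
is contractible. The scheme $Z\cap C$ is smooth, so it is a disjoint union of primitive sets $C_1,\dots,C_r$, with $r\geq0$. Each $F_j=b^{-1}(C_j)$ is a projective bundle over $C_j$, hence primitive.

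Near a point of $C_j$ write $C=\{x_i=0,\ i\in I\}$ and $Z=\{x_i=0,\ i\in J\}$, where the $x_i$ with $i\in J$ define components of $E$. Then $F_j$ is the intersection of the exceptional divisor with the strict transforms of the divisors $\{x_i=0\}$ for $i\in J\smallsetminus I$. So $F_j$ is a stratum by $(c)$.

If $Z\subset C$, then $F_1=b^{-1}(Z)$ is the greatest element of $Q$ and we are done. Otherwise $Z\cap C$ is nowhere dense in $Z$, and
\[
b^{-1}(Z)=\tZ\cup F_1\cup\dots\cup F_r,
\]
where $\tZ$ is the strict transform of $Z$. It is a stratum by $(c)$. The intersection $\tZ\cap F_j$ is the projectivized normal bundle of $C_j$ in $Z$. It is primitive, hence a stratum by $(b)$.

For $A\in Q$ let $\rho(A)$ be the intersection of those of $\tZ,F_1,\dots,F_r$ which contain $A$. As $A$ is primitive and the $F_j$ are disjoint, $\rho(A)$ is $\tZ$, some $F_j$, or some $\tZ\cap F_j$. Thus each term of
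\[
A\ \subset\ \rho(A)\ \supset\ \rho(A)\cap\tZ\ \subset\ \tZ
\]
defines an order-preserving map $Q\to Q$. By (Q1) the identity of $|Q|$ is homotopic to a constant map.
\end{proof}

\section{McKay principle for dual complexes}\label{sec.main}

We keep the notation of Theorem \ref{thm.A} and put $Y=X/G$. The part of canonical resolution which we use is principalization:

\begin{quote}
$\mathbf{(P)}$: Let $(W,E)$ be an $H$-pair and $\cI\subset\cO_W$ an $H$-stable coherent ideal whose zero set lies in $E$. Then there is a finite sequence of admissible blow-ups $W_1\to W$ such that $\cI\cO_{W_1}$ is invertible.
\end{quote}

\begin{rem}
This is canonical principalization \cite[Theorem 1.10]{BM} with $E$ as initial divisor. For $\ch(k)=0$ a precise reference is \cite[Theorem 1.3]{BM2}, applied to the marked ideal $(W,W,E_1+\dots+E_N,\cI,1)$. The centers lie over the zero set of $\cI$, and they are $H$-stable because the procedure is functorial. For $\ch(k)>0$, $\mathbf{(P)}$ is part of the hypothesis of Theorem \ref{thm.A}; see the account of canonical resolution in \cite[\S1.2]{AKMW}. It enters \cite{KS} in the same form, as the first step in the proof of weak factorization.
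\end{rem}

\begin{defn}
A \emph{model} is an $H$-pair $(W,E)$, for some finite group $H$, with a proper morphism $W/H\to Y$ which is an isomorphism over $Y-S$, such that $E$ is the reduced preimage of $S$ in $W$. We write $\Gamma_W=\Gamma(E)/H$. A \emph{morphism of models} $W'\to W$ is a $Y$-morphism $W'/H'\to W/H$.
\end{defn}

No relation between $H'$ and $H$ is required. There is at most one morphism from one model to another, since $Y-S$ is dense in the reduced scheme $W'/H'$. Both $(\tX,E_T)$ with $H=G$ and $(\tY,E_S)$ with $H=e$ are models. An admissible blow-up of a model is a model.

\begin{theo}\label{thm.main}
Assume $\mathbf{(P)}$.
\begin{itemize}
\item[(1)] Every morphism of models $u:W'\to W$ induces a homotopy equivalence $u_*:\Gamma_{W'}\to\Gamma_W$.
\item[(2)] There is a model $W$ with morphisms $s:W\to\tX$ and $t:W\to\tY$. The homotopy class of the equivalence
\[
\phi=t_*\circ(s_*)^{-1}:\Gamma(E_T)/G\longrightarrow\Gamma(E_S)
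\]
does not depend on $W$.
\end{itemize}
\end{theo}

The map of \cite{KS} is defined by the same formula, with $W$ an equivariant modification of $\tX$. By Remark \ref{rem.same} it agrees with $\phi$.

\begin{coro}\label{cor.smooth}
Assume $\mathbf{(P)}$. If $T$ is smooth, every connected component of $\Gamma(E_S)$ is contractible.
\end{coro}

For the corollary, apply the theorem with $\tX$ the blow-up of $T$. The divisor $E_T$ is then smooth, so $\Gamma(E_T)/G$ is discrete.

\medbreak
The proof of the theorem needs one lemma.

\begin{lem}\label{lem.dominate}
For any models $W$ and $W'$ there is a sequence of admissible blow-ups $W_1\to W$ such that $W_1$ has a morphism of models to $W'$.
\end{lem}

\begin{proof}
The projection $W\times_Y(W'/H')\to W$ is proper and is an isomorphism over $W-E$. By Chow's lemma in the form \cite[I, Corollaire 5.7.12]{RG}, any such morphism is dominated by the blow-up of an ideal $\cI\subset\cO_W$ whose zero set lies in $E$. Apply $\mathbf{(P)}$ to $\prod_{h\in H}h^*\cI$. This product becomes invertible on $W_1$, hence so does its factor $\cI$. We obtain a $Y$-morphism $W_1\to W'/H'$. It is $H$-invariant over $Y-S$, hence everywhere, so it factors through $W_1/H$.
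\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
(1) Choose $W_1$ and $v:W_1\to W'$ as in Lemma \ref{lem.dominate}. By uniqueness of morphisms, $uv$ is the given sequence of admissible blow-ups. So $u_*v_*$ is a homotopy equivalence by Proposition \ref{prop.blowup} and \eqref{eq.funct}. Thus $u_*$ has a right homotopy inverse and $v_*$ has a left homotopy inverse.

Since $u$ was an arbitrary morphism of models, the first conclusion applies to $v$ as well. Hence $v_*$ has a right and a left homotopy inverse, and is a homotopy equivalence. Therefore so is $u_*$.

(2) The model $W$ exists by Lemma \ref{lem.dominate}. By the same lemma any two choices of $W$ receive morphisms from a third model. By (1) and \eqref{eq.funct}, composing $s$ and $t$ with a morphism to $W$ does not change the homotopy class of $\phi$.
\end{proof}

This proves Theorem \ref{thm.A}.

\section{Weight homology and strong envelopes}\label{sec.env}

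From now on $k$, $p$ and $\Lam$ are as in Theorem \ref{thm.B}, and $\mathbf{(P)}$ is not assumed. Weight homology over $k$ is defined by passing to the perfection, and quotients commute with field extensions. So we may and do assume that $k$ is perfect.

We recall the definition given in \cite[\S\S2--5]{KS}, which follows Gillet--Soul\'e \cite{GS}. A \emph{$G$-point} of a $G$-scheme $X$ is an equivariant morphism $O\to X$, where $O$ is the spectrum of a finite product of fields over $k$ whose factors are permuted transitively by $G$. Then $O/G$ is the spectrum of a field and $O\to O/G$ is finite \'etale. A proper equivariant morphism $X'\to X$ is an \emph{envelope} if it satisfies the following condition.
\begin{itemize}
\item For $\Lam=\bZ$: every $G$-point of $X$ lifts to $X'$.
\item For $\Lam\neq\bZ$: for each prime $\ell\ne p$, every $G$-point $O\to X$ lifts after a finite equivariant extension $O'\to O$ of degree prime to $\ell$.
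\end{itemize}
For an augmented simplicial $G$-scheme $X_\bullet\to X$ put $M_nX_\bullet=(\mathrm{cosk}^X_{n-1}X_\bullet)_n$, so that $M_0X_\bullet=X$. It is a \emph{hyperenvelope} if all the maps $X_n\to M_nX_\bullet$ are envelopes. We call an envelope or hyperenvelope of a projective $X$ \emph{smooth} if its terms are smooth and projective over $k$.

Weight homology is set up as follows.
\begin{itemize}
\item[(W1)] Every projective $G$-scheme has a smooth envelope. This comes from resolution of singularities or from Gabber's alterations.
\item[(W2)] For projective $X$, the groups $H^W_*(X,G;M)$ are the homology of the complex $\Lam[\pi_0(X_\bullet)/G]\otimes_\Lam M$ for any smooth hyperenvelope $X_\bullet\to X$. Push-forward is computed by compatible maps of hyperenvelopes.
\item[(W3)] For $X$ open in a projective $G$-scheme $\ol X$ with complement $Z$, the groups are defined by a mapping cone. They fit into a long exact sequence with those of $Z$ and $\ol X$, compatible with push-forward.
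\end{itemize}
The constant hyperenvelope in (W2) gives
\begin{equation}\label{eq.smooth}
H^W_a(X,G;M)=0\qquad\text{for $a>0$ and $X$ smooth projective.}
\end{equation}

We single out envelopes which lift certain $G$-points without any extension. The fields used for this are familiar from the $\ell$dh topology \cite{Ke}.

\begin{defn}
A \emph{test field} is a perfect field $K\supset k$. If $\Lam\ne\bZ$, we require in addition that its absolute Galois group be pro-$\ell$ for some prime $\ell\neq p$. A \emph{test point} is a $G$-point $O\to X$ such that $O/G$ is the spectrum of a test field. An envelope is \emph{strong} if all test points lift to it. A hyperenvelope is \emph{strong} if all the envelopes $X_n\to M_nX_\bullet$ are strong.
\end{defn}

For $\Lam=\bZ$ every envelope is strong. Strong envelopes are stable under composition and base change. Over a perfect field with pro-$\ell$ Galois group, a finite scheme of degree prime to $\ell$ has a rational point. Hence every envelope $Y'\to Y$ for the trivial group is strong. It is also a strong envelope for the trivial action of any $G$, because a $G$-point $O\to Y$ factors through $O/G$.

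\begin{lem}\label{lem.strong}
Let $X$ be a projective $G$-scheme.
\begin{itemize}
\item[(1)] $X$ has a smooth strong envelope.
\item[(2)] Every strong hyperenvelope $X'_\bullet\to X$ with projective terms receives an $X$-morphism from a smooth strong hyperenvelope $X_\bullet\to X$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We may assume that $\Lam\neq\bZ$ and that $X$ is reduced and non-empty. It suffices to find a smooth projective $G$-scheme over $X$ which lifts the test points of some non-empty $G$-stable open set. We can then use noetherian induction and add a smooth envelope from (W1).

Let $Z$ be an irreducible component of $X$, let $D\subset G$ be its stabilizer, and let $\ol D$ be the image of $D$ in $\Aut(Z)$. Choose a non-empty $D$-stable open set $U\subset Z$ which meets no other component and on which $\ol D$ acts freely. Let $Z'\to Z$ be a smooth envelope for the group $\ol D$. We show that every test point $O\to G\cdot U$ lifts to the induced $G$-scheme $G\times^DZ'$.

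Write $O/G=\Spec(K)$, with pro-$\ell$ Galois group. We have $O=G\times^DO_1$, where $O_1$ is the preimage of $U$. The map $O_1\to U$ factors equivariantly through the $\ol D$-torsor $R=U\times_{U/\ol D}\Spec(K)$. The $\ol D$-point $R\to Z$ lifts to $Z'$ after an extension $R'\to R$ of degree prime to $\ell$. By Galois descent $R'=R\times_K(R'/\ol D)$, and $R'/\ol D$ has a $K$-point because its degree is prime to $\ell$. So $R'\to R$ has an equivariant section. Hence $R$, $O_1$ and $O$ lift.

(2) We use the usual inductive construction \cite[6.2.5]{De}. Given $X_\bullet$ in degrees less than $n$, choose a smooth strong envelope
\[
N_n\longrightarrow X'_n\times_{M_nX'_\bullet}M_nX_\bullet
\]
and put $X_n=\coprod_{[n]\twoheadrightarrow[m]}N_m$. By base change and composition, $N_n\to M_nX_\bullet$ is a strong envelope. Hence so is $X_n\to M_nX_\bullet$.
\end{proof}

\section{Descent for quotient schemes}\label{sec.descent}

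Let $\cP$ be the category of projective $k$-schemes. We call a family $\{A_i\to A\}$ in $\cP$ a \emph{covering} if $\coprod A_i(K)\to A(K)$ is surjective for every test field $K$. This defines a Grothendieck topology.

For a power $q$ of $p$ let $A^{1/q}\to A$ be the $q$-th power Frobenius of $A$, with the $k$-structure on the source which makes it a $k$-morphism. It is bijective on points with values in test fields. Since $k$ is perfect, $A^{1/q}$ is projective, and it is smooth if $A$ is.

\begin{lem}\label{lem.finite}
For a covering $\{A_i\to A\}$ there are a disjoint union $A'$ of finitely many $A_i$ and a power $q$ of $p$ such that $A'\times_AA^{1/q}\to A^{1/q}$ is an envelope. In particular every covering has a finite subcovering.
\end{lem}

\begin{proof}
The conclusion persists when $q$ is increased. By noetherian induction it suffices to obtain it over a dense open subset $U$ of an integral $A$. Let $\kappa$ be the function field of $A$.

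If $\Lam=\bZ$, the perfection of $\kappa$ is a test field. The corresponding point lifts to some $A_i$, and the lift spreads out to an $A$-morphism $U^{1/q}\to A_i$ for some $U$ and $q$.

If $\Lam\ne\bZ$ and $\ell\neq p$, the fixed field of a Sylow $\ell$-subgroup of $\Aut(\ol\kappa/\kappa)$ is a test field. It is a union of finite extensions of $\kappa$ of degree prime to $\ell$. So some finite flat cover of a dense open set $U_\ell$, of degree $d_\ell$ prime to $\ell$, lifts to some $A_i$. Finitely many $d_\ell$ generate the unit ideal of $\Lam$. Take for $U$ the intersection of the corresponding $U_\ell$, and take $q=1$.
\end{proof}

Locally constant functions with values in $\bQ/\Lam$ form a sheaf on $\cP$, by Lemma \ref{lem.finite} and because a proper surjection is a topological quotient map. We write $H^a(A)$ for the cohomology of this sheaf on $A$. We also put $L^\vee=\Hom_\Lam(L,\bQ/\Lam)$, which is an exact and faithful functor of the $\Lam$-module $L$. Thus $H^0(A)=\Lam[\pi_0(A)]^\vee$.

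\begin{lem}\label{lem.ss}
Let $A_\bullet\to A$ be an augmented simplicial object of $\cP$ such that $\bZ[A_\bullet(K)]$ is a resolution of $\bZ[A(K)]$ for every test field $K$. Then there is a spectral sequence
\[
E_1^{i,j}=H^j(A_i)\Longrightarrow H^{i+j}(A),
\]
natural in $A_\bullet\to A$. In particular, a morphism in $\cP$ which is bijective on points with values in test fields induces an isomorphism on $H^*$.
\end{lem}

\begin{proof}
Put $A_{-1}=A$. It suffices to show that the augmented complex of presheaves $V\mapsto\bZ[A_\bullet(V)]$ is locally exact. One then maps it into an injective resolution of our sheaf.

Let $z\in\bZ[A_n(V)]$ be a cycle, with $n\geq-1$, and let $v\in V(K)$ for a test field $K$. By hypothesis $v^*z=\partial(\sum_{j=1}^rm_jw_j)$ with $m_j\in\bZ$ and $w_j\in A_{n+1}(K)$. Let $V_v$ be the reduced closure of the image of
\[
(v,w_1,\dots,w_r):\Spec(K)\longrightarrow V\times(A_{n+1})^r.
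\]
The $w_j$ extend to $V_v$ as projections. The same equation holds on $V_v$, because $A_n(V_v)\to A_n(K)$ is injective. The morphisms $V_v\to V$ form a covering on which $z$ is a boundary.

The last assertion is the case of a constant simplicial object.
\end{proof}

\begin{prop}\label{prop.quotient}
Let $X_\bullet\to X$ be a strong hyperenvelope of projective $G$-schemes. For every test field $K$ the map $(X_\bullet/G)(K)\to(X/G)(K)$ is a simplicial homotopy equivalence. Hence Lemma \ref{lem.ss} applies to $X_\bullet/G\to X/G$.
\end{prop}

\begin{proof}
Put $\Pi=G\times\Gal(\ol K/K)$. For a projective $G$-scheme $V$, a $\Pi$-orbit in $V(\ol K)$ is finite. By Galois theory it corresponds to a finite \'etale $K$-scheme $O$ with a $G$-action and an equivariant map $O\to V$. This is a test point, since a finite extension of $K$ is a test field. So for a strong envelope $V'\to V$, the map $V'(\ol K)\to V(\ol K)$ has a $\Pi$-equivariant section.

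Choose such sections for all $X_n\to M_nX_\bullet$. They give an equivariant rule for filling boundaries of simplices in $B_\bullet=X_\bullet(\ol K)$ over the constant simplicial set $B=X(\ol K)$. By induction on skeleta, $B_\bullet\to B$ has the equivariant right lifting property for all inclusions of simplicial $\Pi$-sets.

The inclusion $\varnothing\subset B$ gives an equivariant section $B\to B_\bullet$. The inclusion $B_\bullet\times\partial\Delta^1\subset B_\bullet\times\Delta^1$ gives an equivariant homotopy between the composite $B_\bullet\to B\to B_\bullet$ and the identity. The section and the homotopy survive when we pass to $G$-orbits and then to Galois fixed points. This proves the assertion, since for perfect $K$ we have
\[
(V/G)(K)=\bigl(V(\ol K)/G\bigr)^{\Gal(\ol K/K)}.\qedhere
\]
\end{proof}

\section{McKay principle for weight homology}\label{sec.weight}

\begin{theo}\label{thm.weight}
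For a quasi-projective $G$-scheme $X$ and a $\Lam$-module $M$, the map $\pi_*:H^W_a(X,G;M)\to H^W_a(X/G;M)$ is an isomorphism for all $a$.
\end{theo}

We compare both sides with the cohomology of \S\ref{sec.descent}. Let $X$ be projective and let $X_\bullet\to X$ be a smooth strong hyperenvelope. Proposition \ref{prop.quotient} gives a spectral sequence
\begin{equation}\label{eq.ss}
E_1^{i,j}=H^j(X_i/G)\Longrightarrow H^{i+j}(X/G).
\end{equation}
Since $\pi_0(X_i/G)=\pi_0(X_i)/G$, we have $E_2^{a,0}=H^W_a(X,G;\Lam)^\vee$ by (W2). So there is an edge homomorphism
\[
\epsilon:H^W_a(X,G;\Lam)^\vee\longrightarrow H^a(X/G).
\]
For $G=e$ the next statement is a variant of the known description of weight zero cohomology as cdh cohomology; see for example \cite{BPS}.

\begin{prop}\label{prop.edge}
The map $\epsilon$ is an isomorphism.
\end{prop}

\begin{proof}
By \eqref{eq.ss} it suffices to show that $H^a(X/G)=0$ for all $a>0$ and all smooth projective $G$-schemes $X$. We use induction on $a$.

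Put $Y=X/G$ and let $c\in H^a(Y)$. Since $a>0$, the class $c$ vanishes on the members of some covering of $Y$. Apply Lemma \ref{lem.finite} to this covering. The $G$-scheme $X^{1/q}$ is smooth and projective with quotient $Y^{1/q}$, and $H^a(Y)\cong H^a(Y^{1/q})$ by Lemma \ref{lem.ss}. After replacing $X$ by $X^{1/q}$ we may therefore assume that $c$ vanishes on an envelope $Y'\to Y$.

The base change $X\times_YY'\to X$ is a strong envelope. By Lemma \ref{lem.strong}(2) there is a smooth strong hyperenvelope $X_\bullet\to X$ which maps to its \v Cech nerve. Then $X_0/G\to Y$ factors through $Y'$, so $c$ vanishes on $X_0/G$. In \eqref{eq.ss} we have $E_1^{i,j}=0$ for $0<j<a$ by induction, and $E_2^{a,0}=0$ by \eqref{eq.smooth}. Hence $H^a(Y)\to H^a(X_0/G)$ is injective, and $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.weight}]
First let $u:X\to Y$ be a $G$-invariant morphism of projective schemes such that $X/G\to Y$ is bijective on points with values in test fields. Choose a smooth hyperenvelope $Y_\bullet\to Y$. By Lemma \ref{lem.strong}(2) there is a smooth strong hyperenvelope $X_\bullet\to X$ which maps to $X\times_YY_\bullet$. The resulting map $X_\bullet/G\to Y_\bullet$ gives a commutative diagram
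\[
\begin{CD}
H^W_a(Y;\Lam)^\vee @>{(u_*)^\vee}>> H^W_a(X,G;\Lam)^\vee\\
@V{\epsilon}VV @VV{\epsilon}V\\
H^a(Y) @>>> H^a(X/G).
\end{CD}
\]
The vertical maps are isomorphisms by Proposition \ref{prop.edge}, for the groups $e$ and $G$. The lower map is an isomorphism by Lemma \ref{lem.ss}. Thus
\[
\Lam[\pi_0(X_\bullet)/G]\longrightarrow\Lam[\pi_0(Y_\bullet)]
\]
is a quasi-isomorphism. Both complexes consist of free modules and vanish in negative degrees, so it is a chain homotopy equivalence. Hence $u_*$ is an isomorphism with any coefficients $M$.

For quasi-projective $X$ choose an equivariant projective compactification $\ol X$. Let $B$ be the reduced complement of $X/G$ in $\ol X/G$, and let $Z\subset\ol X$ be its scheme-theoretic preimage. The map $Z/G\to B$ is bijective on points with values in algebraically closed fields, hence on points with values in perfect fields. So the first step applies to both $\ol X\to\ol X/G$ and $Z\to B$. The theorem follows from (W3) and the five lemma.
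\end{proof}

\end{document}
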